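\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\title[No stable semigroup in the repulsive regime]{No stable semigroup for the 1D pressureless Euler system with repulsive interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euler-Poisson-alignment system, selection principle, semigroup, inelastic collisions, nonuniqueness}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\dd{\,\mathrm{d}}
\def\pa{\partial}
\def\A{\mathsf{A}}
\def\eps{\varepsilon}
\def\T{\mathcal{T}}
\def\Z{\mathcal{Z}}

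\begin{document}

\begin{abstract}
We ask whether the weak solutions of the one-dimensional pressureless Euler-Poisson-alignment system can be organized into a dynamical system. Among solutions obeying a weak Oleinik inequality and an initial energy condition, we prove that a selection that is both continuous in the data and a semigroup exists if and only if the Poisson force is not repulsive. For the repulsive system, with or without alignment, every stable selection must therefore remember the past. We also construct global solutions with inelastic collisions and no cohesion, and we show that they are not unique. Without alignment, uncountably many of them issue from a single datum with bounded density and Lipschitz velocity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the pressureless \emph{Euler-Poisson-alignment (EPA) system} on the line,
\begin{equation}\label{eq:EPA}
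\begin{cases}
\,\pa_t\rho+\pa_x(\rho u)=0,\\
\,\pa_t(\rho u)+\pa_x(\rho u^2)=\kappa(\mathrm{sgn}*\rho)\rho+\rho\displaystyle\int_\R\phi(x-y)\big(u(y)-u(x)\big)\dd\rho(y).
\end{cases}
\end{equation}
The unknowns are a probability measure $\rho$ and a velocity $u$, and $\mathrm{sgn}(0)=0$. The Poisson force attracts for $\kappa<0$ and repels for $\kappa>0$. Throughout, the communication protocol $\phi$ is even, nonnegative, bounded and continuous. The choice $\phi\equiv0$ gives the Euler-Poisson system.

Classical solutions break down when the data cross a critical threshold \cite{ELT,CCTT,BLT}, and one must then choose among many weak continuations. In the absence of forces, the accepted choice is the sticky particle flow \cite{ERS,BG}. It forms a continuous semigroup \cite{NS}, and it is characterized by Oleinik's inequality together with an initial energy condition \cite{HW,HK}. The sticky particle theory has been carried over to attractive forces \cite{NT08,BGSW}, to alignment \cite{LT23,Gal}, and recently by Leslie and Tan \cite{LT26} to both at once.

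Under repulsion a cluster may break up, and there are several competing rules for when it does.
\begin{itemize}
\item Clusters may be required to stay together forever; see for instance \cite{Big}.
\item One may take the \emph{entropic solution}, whose distribution function $M$ is the entropy solution of
\begin{equation}\label{eq:balance}
\pa_tM+\pa_x\big(A(M)+\kappa tM^2\big)=(\phi*M)\,\pa_xM;
\end{equation}
see \cite{NT15,LT26}. For $\phi\equiv0$, Carrillo and Galtung \cite{CG} identified it with the Lagrangian solution of Brenier, Gangbo, Savar\'e and Westdickenberg \cite{BGSW}. This solution is stable. However, the flux $A$ is computed from the initial data, so the break-up of a cluster depends on how the cluster was formed.
\item Collisions may be perfectly inelastic, with contact forces that push but never pull, as in Moreau's mechanics of unilateral constraints \cite{Mor}. This model is written down for finitely many particles in \cite{BGSW}. It is set aside there because of possible nonuniqueness and the lack of estimates for the continuum limit.
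\end{itemize}
At the end of \cite{LT26}, the authors leave open whether the entropic solution is the physical one, and whether its competitors have comparable uniqueness and stability properties. Behind this lies a basic question: \emph{is there any stable rule under which the future of the repulsive system is determined by its present state $(\rho,u)$?}

We show that there is none. Theorem~\ref{thm:main} states that a stable semigroup of admissible solutions exists exactly when $\kappa\le0$. Our admissibility conditions are weaker than those of \cite{HW}, and they hold for limits of inelastic particle systems with any unsticking rule. Stability means continuity, with no rate, under uniformly small perturbations. Thus no further entropy condition that is invariant under time shifts can make the repulsive problem well posed. Theorem~\ref{thm:nonunique} addresses both concerns of \cite{BGSW} about the third model: its continuum solutions exist for all data, and they are not unique.

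The proof has two parts. First, we show that a stable semigroup cannot sustain tension inside an atom. The idea is to cut the atom and to prove that the cut stays open for a time independent of its width. This leaves only the third model. Second, we construct an explicit configuration in which an atom sweeps up a block of matter and then explodes. The entry and exit data are related by a planar map with a saddle point. A sequence of such blocks on shrinking scales turns arbitrarily small perturbations into perturbations of a fixed size. Both parts rest on a minimum principle for the momentum transmitted by contact, valid for all admissible solutions.

We use the Lagrangian coordinates of \cite{NS,BGSW}. Infinitely many impacts accumulating at one instant are a known source of nonuniqueness. They appear for finite mechanical systems under specially chosen nonanalytic external forces \cite{Sch,Bal}, and for sticky particles in two dimensions \cite{BN}. Here there is no external force and only one dimension, and the instability comes from the repulsion itself.

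The plan is as follows. Section~\ref{sec:setting} contains the definitions, the main theorem and the minimum principle. In Section~\ref{sec:cohesion} we show that stable semigroups have no cohesion. Section~\ref{sec:particles} treats particle approximations and the case $\kappa\le0$. Section~\ref{sec:fronts} develops comparison tools for solutions without cohesion, and Section~\ref{sec:repulsive} applies them to the unstable configuration.

\section{Selection principles and the contact impulse}\label{sec:setting}

In this section, we state the main result and introduce the quantity on which its proof is based.

\subsection{Admissible solutions}
A \emph{state} is a pair $U=(\rho,u)$, where $\rho$ is a compactly supported probability measure and $u\in L^\infty(\rho)$. Let $M(x)=-\frac12+\rho((-\infty,x])$. Let $X$ be its right-continuous generalized inverse on $I=(-\frac12,\frac12)$, and put $V=u\circ X$. We call the points of $I$ \emph{levels}. An \emph{atom} is a maximal open interval on which $X$ is constant, and a \emph{gap} is a jump of $X$. States correspond to bounded pairs $(X,V)$ with $X$ nondecreasing and $V$ constant on each atom.

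A \emph{weak solution} is a family of states $U(t)$, $t\ge0$, that satisfies \eqref{eq:EPA} in distributions, with $\rho$ and $\rho u$ weakly continuous in $t$ and $u$ bounded on bounded time intervals.

\begin{definition}
A weak solution is \emph{admissible} if the following hold.
\begin{enumerate}[label=(E\arabic*)]
\item For $0<s<T$ there is $C$ such that $u(t,y)-u(t,x)\le C\sqrt{y-x}$ for all $t\in[s,T]$ and $\rho(t)$-a.e.\ $x<y$.
\item $\limsup_{t\downarrow0}\|V(t)\|_{L^2}\le\|V(0)\|_{L^2}$.
\end{enumerate}
\end{definition}

The usual one-sided Lipschitz bound implies (E1). The exponent $\frac12$ allows clusters to separate with bounded acceleration; see Lemma~\ref{lem:compact}.

\begin{definition}
A \emph{selection} assigns to each state $U$ an admissible solution $t\mapsto S_tU$ with $S_0U=U$. It is a \emph{semigroup} if $S_{t+s}=S_tS_s$. It is \emph{stable} if, whenever $\|X_n-X\|_{L^\infty}+\|V_n-V\|_{L^\infty}\to0$, the velocities of $S_tU_n$ are uniformly bounded on bounded time intervals and the densities of $S_tU_n$ converge weakly to that of $S_tU$ for every $t$.
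\end{definition}

\begin{theorem}\label{thm:main}
The system \eqref{eq:EPA} has a stable semigroup if and only if $\kappa\le0$.
\end{theorem}

\subsection{Key quantities}
Fix an admissible solution. Put $\Phi(x)=\int_0^x\phi$ and $g=\Phi*\rho$, so that $\pa_xg$ is continuous and $0\le\pa_xg\le\|\phi\|_\infty$. Define
\[
W=V+g(t,X),\qquad F(t,m)=2\kappa m+\int_I\phi\big(X(m)-X(m')\big)\big(V(m')-V(m)\big)\dd m'.
\]
Since the velocity is bounded, $X$ is Lipschitz in time. For a.e.\ $t$, the function $\pa_tX$ is constant on atoms. By the continuity equation, it has the same integral as $V$ against every function of $X$. Moreover, the Poisson force on an atom is the average of $2\kappa m$ over it. Hence
\begin{equation}\label{eq:lag}
\pa_tX=V,\qquad \frac{\mathrm d}{\mathrm dt}\int_I\zeta(t,X)V\dd m=\int_I\Big(V\pa_t[\zeta(t,X)]+\zeta(t,X)F\Big)\dd m
\end{equation}
for all $\zeta\in C^1$. For $s\le t$, we define the \emph{contact impulse} and its time integral by
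\[
\Pi_{s,t}(m)=\int_{-1/2}^m\Big(V(s)-V(t)+\int_s^tF\dd r\Big)\dd m',\qquad \Theta_{s,t}=\int_s^t\Pi_{s,r}\dd r .
\]
Thus $\Pi_{s,t}(m)$ is the momentum passed from left to right across the level $m$. It is additive in time, Lipschitz in $m$, and zero at $m=\pm\frac12$.

Let $A(t,m)=\int_{-1/2}^mW(t)$. Since $F=2\kappa m-\pa_t[g(t,X)]$, we have
\begin{equation}\label{eq:A}
A(t,\cdot)=\A_{s,t}-\Pi_{s,t},\qquad \A_{s,t}(m)=A(s,m)+\kappa(t-s)\big(m^2-\tfrac14\big).
\end{equation}
Up to a function of time, $\A_{s,t}$ is the flux in \eqref{eq:balance} computed from the state at time $s$.

\begin{definition}
An admissible solution is \emph{noncohesive} if $\Pi_{s,t}\ge0$ for all $s\le t$.
\end{definition}

We record two consequences of (E1). First, for $t>0$ the function $V(t,\cdot)$ has one-sided essential limits everywhere, and it can jump upward only at gaps. Second, $V(t,m)$ is bounded above by its averages just to the left of $m$, and below by its averages just to the right, up to the square root of the local oscillation of $X$. This gives the following fact.
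\begin{enumerate}[label=(S)]
\item Suppose that $X_n\to X$ a.e., that $V_n\rightharpoonup V$, and that $(X_n,V_n)$ satisfy the bound in (E1) with a fixed constant, up to an error $o(1)$. If $X$ and $V$ are continuous at $m_0$, then $V_n(m)\to V(m_0)$ as $n\to\infty$ and $m\to m_0$. In particular, $V_n\to V$ a.e.
\end{enumerate}

Let $\ell(t,m)$ be the distance from $m$ to the ends of the atom containing it at time $t$, and put $\ell=0$ if there is no such atom.

\begin{lemma}\label{lem:impulse}
Every admissible solution has the following properties.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $|F|\le C_0$, then $\Pi_{s,t}(m)\ge-2C_0\int_s^t\ell(r,m)\dd r$. The map $t\mapsto\Pi_{s,t}\in C(\bar I)$ is right-continuous, and it is continuous outside a countable set $E$.
\item If there is a gap at $m_0$ throughout $[s,t]$, then $\Pi_{s,t}(m_0)=0$.
\item There is $C$, locally uniform in $t>0$, with the following property. For $0<h\le t/2$, put $J_h=\{m:|X(t,m)-X(t,m_0)|\le Ch^2\}$. Then, for every $c\in\R$,
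\begin{equation}\label{eq:flux}
|\Pi_{t-h,t}(m_0)|\le C|J_h|\Big(h+\sup_{t-h\le r\le t}\|V(r)-c\|_{L^\infty(J_h)}\Big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Z(t,m)=\int_{-1/2}^mX$ and $G(t,x)=(m+\frac12)x-\int_I(x-X)_+$. Then $G(t,x)\le Z(t,m)$, with equality at $x=X(t,m)$. Let $x(r)$ be the parabola with $\ddot x=C_0$ that passes through $X(t\pm h,m)$ at the times $t\pm h$. For smooth convex $f$, \eqref{eq:lag} gives
\[
\frac{\mathrm d^2}{\mathrm dr^2}\int_If(x-X)\ge\int_If'(x-X)(C_0-F).
\]
Letting $f$ tend to the positive part, we get
\[
\frac{\mathrm d^2}{\mathrm dr^2}G(r,x(r))\le\int_{-1/2}^mF+2C_0\big(m-M(r,x(r)-)\big)_+ .
\]
The centered second difference of $Z$ at $t$ is at most that of $G(r,x(r))$. Since $\pa_t^2(Z+\Theta_{0,t})=\int_{-1/2}^mF$, the second difference of $\Theta_{0,t}(m)$ is at least $-2C_0h^2\big(m-M(t,X(t,m)-Ch)\big)_+$. Let $h\to0$, and repeat the argument with $\ddot x=-C_0$. This gives $\pa_t^2\Theta_{0,t}\ge-2C_0\ell$.

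In particular, $\Theta_{0,t}$ is semiconvex in $t$. Hence $(X(t+h)-X(t))/h$ has a weak limit $V^+$ as $h\downarrow0$. By weak continuity of $\rho u$, the orthogonal projection of $V^+$ onto functions of $X(t)$ is $V(t)$. For $t>0$, (E1) shows that an atom spreads by $O(h^2)$ in time $h$. So $V^+$ is constant on atoms, and $V^+=V(t)$. For $t=0$, the same conclusion follows from (E2). Thus $\Pi_{0,t}$ is the right derivative of $\Theta_{0,t}$ at every time, and (i) follows.

(ii) Use \eqref{eq:lag} with a cutoff whose transition lies inside the gap.

(iii) Put $D(r,m)=X(r,m)-X(r,m_0)$. By (E1), $\pa_r|D|\le C\sqrt{|D|}$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. If the constant defining $J_h$ is large, then $\chi(D/h^2)=\mathbf 1_{m<m_0}$ for $m\notin J_h$ and $r\in[t-h,t]$.

On this time interval, $\min(|D|,h^2)$ has positive variation $O(h^2)$, and hence total variation $O(h^2)$. Therefore $\int_{t-h}^t|\pa_r[\chi(D/h^2)]|\dd r\le C$ for every $m$. By approximation, \eqref{eq:lag} applies to this cutoff and gives
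\[
\frac{\mathrm d}{\mathrm dr}\int_I\chi\cdot(V-c)=\int_I(V-c)\,\pa_r\chi+\int_I\chi F .
\]
Integration in $r$ yields \eqref{eq:flux}.
\end{proof}

\subsection{A minimum principle}
The next lemma expresses that contact forces do not push where the flow expands.

\begin{lemma}\label{lem:min}
Consider an admissible solution on $[s,t_1]$, and a compact interval $J\subset\bar I$. Let either
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\Lambda=\Pi_{s,t}$ and $Y=A$; or
\item $\Lambda=\Theta_{s,t}+(T-t)\Pi_{s,t}$ and $Y=\int_{-1/2}^m(X+(T-t)V)$, where $T>t_1$.
\end{enumerate}
Let $B$ be continuous on $[s,t_1]\times J$ and nondecreasing in $t$, and put $R=B-\Lambda$. Assume that $R\ge0$ for $t=s$ and on $\pa J$. Assume also that $(Y-R)(t,\cdot)$ is convex near each level where $R(t,\cdot)<0$. Then $R\ge0$.
\end{lemma}

In case (a), the function required to be convex is $\A_{s,t}-B$.

\begin{proof}
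Suppose not. For small $\eps>0$, the right-continuous function
\[
e(t)=\min_{m\in J}\big[R(t,m)+\eps(1-m^2)\big]+\eps(t-s)
\]
is positive at $s$ and takes a negative value. Suppose $e(t)<0$, and let $m_0$ be a minimizer. It is interior to $J$, and for some $c$,
\[
Y(t,m)\ge Y(t,m_0)+c(m-m_0)+\eps(m-m_0)^2\quad\text{near }m_0 .
\]
We claim that $\Pi_{t-h,t}(m_0)=O(h)$, and that it is $o(h)$ if $t\notin E$.

If there is a gap at $m_0$, this follows from Lemma~\ref{lem:impulse}(ii). Otherwise, the mean of $\pa_mY$ over $(m_0,m_0+r)$ exceeds its mean over $(m_0-r',m_0)$ by at least $\eps(r+r')$. By (E1),
\[
\eps(r+r')\le C\sqrt{X(t,m_0+r)-X(t,m_0-r')},
\]
so $|J_h|=O(h)$. The same comparison of means excludes a downward jump of $V(t,\cdot)$ at $m_0$, so $V(t,\cdot)$ is continuous there. If $t\notin E$, then $V(r)\rightharpoonup V(t)$ as $r\uparrow t$. By (S), the last factor in \eqref{eq:flux} then tends to zero when the constant there is $V(t,m_0)$. This proves the claim.

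In case (b), the increment of $\Lambda$ over $(t-h,t]$ is $(T-t)\Pi_{t-h,t}+\Theta_{t-h,t}$, and $\Theta_{t-h,t}(m_0)=O(h^2)$. In both cases, then, $e(t)<0$ implies
\[
e(t-h)\le e(t)+O(h),\qquad\text{and}\qquad e(t-h)\le e(t)-\eps h+o(h)\ \text{ if }t\notin E.
\]
Choose $e_0\in(\inf e,0)$ outside the countable set $e(E)$, and let $t$ be the first time at which $e\le e_0$. The first inequality gives $e(t)=e_0$, so $t\notin E$. The second then contradicts the choice of $t$.
\end{proof}

\section{Stability and cohesion}\label{sec:cohesion}

In this section, we identify the only contact law that a stable semigroup can obey. Whenever $\kappa>0$, we rescale $x$ so that $\kappa=1$.

\begin{theorem}\label{thm:noncohesive}
Let $\kappa=1$. Every trajectory of a stable semigroup is noncohesive.
\end{theorem}

We first show that, to leading order, the impulse received by an atom is determined by the incoming matter.

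\begin{lemma}\label{lem:ram}
Suppose that $(X^0,V^0)$ has an atom with left end $\alpha$ that contains $(\alpha,\gamma)$. Let $x_0$ and $v_0$ be its position and velocity, and put
\[
z_t(m)=\int_\alpha^m\big(X^0-x_0+t(V^0-v_0)\big),\qquad a(t)=-\min_{m\le\alpha}z_t(m)\ge0.
\]
Consider an admissible solution with these data, such that $|V|\le K$ and $|\Pi_{0,t}(\gamma)|\le Kt$ for $t\le t_1\le1$. Then, for $m\in[\alpha,\gamma]$, $0<t\le t_1$ and $t\le T\le2t$,
\begin{align}
\Theta_{0,t}(m)+(T-t)\Pi_{0,t}(m)&\le a(T)+CT^2\big(\mu(T)+m-\alpha\big),\label{eq:ramup}\\
\Theta_{0,t}(m)&\ge a(t)-C\big(a(t)+t^2\big)\big(\mu(t)+m-\alpha\big).\label{eq:ramlow}
\end{align}
Here $C$ depends only on $K$, $\gamma-\alpha$ and $\phi$, and $\mu(t)=|\{m<\alpha:X^0(m)\ge x_0-Ct\}|$ tends to zero with $t$.
\end{lemma}

\begin{proof}
Let $|F|\le C_0$, and take $C_1\ge C_0$ large. Put $c=\min_{m\le\alpha}[z_T(m)-2C_1T^2(\alpha-m)]$. The function in brackets decreases wherever $X^0<x_0-CT$, so $0\le-c\le a(T)+2C_1T^2\mu(T)$. On $J=[-\frac12,\gamma]$ define
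\[
q=c+\tfrac12C_0(T-t)^2|m-\alpha|-C_1T^2(m-\alpha),\qquad B=z_T+\int_0^t(T-r)\int_\alpha^mF\dd m'\dd r-q .
\]
Then $\pa_tB\ge0$ and $B(0,\cdot)\ge0$. Also $B(0,\gamma)\ge\frac12C_1T^2(\gamma-\alpha)\ge KT^2$. In case (b) of Lemma~\ref{lem:min}, $Y-R$ differs from the convex function $q$ by an affine function. Hence $\Lambda\le B$. This gives \eqref{eq:ramup} for $T>t$, and the case $T=t$ follows by a limit.

For \eqref{eq:ramlow}, let $m_t\in[\alpha-\mu(t),\alpha]$ be a point where $z_t=-a(t)$. Then $X^0(m_t)\ge x_0-2Kt$, so $\ell(r,m_t)\le\mu(t)$ for $r\le t$. Lemma~\ref{lem:impulse}(i) gives $\Theta_{0,t}(m_t)\ge-Ct^2\mu(t)$. The function
\[
z_t(m)+\int_0^t(t-r)\int_\alpha^mF\dd m'\dd r-\Theta_{0,t}(m)
\]
has derivative $X(t,m)-x_0-tv_0$, so it is convex. It is at most $-a(t)+Ct^2\mu(t)$ at $m_t$, and at most $Ct^2$ at $\gamma$. Bounding it by its chord gives \eqref{eq:ramlow}.
\end{proof}

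We also need an elementary fact. Let $P(m)-m^2$ be concave on $[\alpha,\beta]$, with $P(\alpha),P(\beta)\ge0$. Then
\begin{equation}\label{eq:parabola}
\sqrt{P(\alpha)}+\sqrt{P(\beta)}\ge\beta-\alpha\quad\Longrightarrow\quad P\ge0\ \text{ on }[\alpha,\beta].
\end{equation}
Indeed, for a suitable $c$ we have $P\ge(m-c)^2$ at both ends, and hence everywhere.

\begin{proof}[Proof of Theorem~\ref{thm:noncohesive}]
The function $\Pi_{0,t}(m)+Ct$ is nondecreasing in $t$. It therefore suffices to show, at almost every time, that the \emph{pressure} $P(m)=\pa_t\Pi_{0,t}(m)$ is nonnegative for all rational $m$. At almost every time these derivatives exist and satisfy $P\ge-C\ell$. By the semigroup property, we may shift such a time to $0$. It remains to consider an atom $(\alpha,\beta)$ of the initial state.

On this atom, $\frac12t^2m^2-\Theta_{0,t}$ differs by an affine function from a primitive of $X(t)+\int_0^tg(r,X)\dd r$, so it is convex. Dividing by $t^2$, we see that $P$ extends to $(\alpha,\beta)$ with $P-m^2$ concave. Apply Lemma~\ref{lem:ram} with rational $m$ and $\gamma$, and let first $t\to0$ and then $m\downarrow\alpha$. We obtain
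\[
a(t)=\tfrac12P_-t^2+o(t^2),\qquad P_-=P(\alpha+)\in[0,\infty).
\]
The mirror statement holds at $\beta$, with $P_+=P(\beta-)$. Put $I_0=(\alpha+\sqrt{P_-},\,\beta-\sqrt{P_+})$. If $I_0$ is empty, \eqref{eq:parabola} finishes the proof. Otherwise it suffices to show that $P=0$ on $I_0$, since \eqref{eq:parabola} then applies on either side of $I_0$.

Fix a rational $m_*\in I_0$, and choose $m_1$ with $\alpha+\sqrt{P_-}<m_1<m_*$. Consider the trajectories issuing from
\[
X^0+\eta\mathbf 1_{m\ge m_*},\qquad V^0,
\]
along a sequence $\eta\downarrow0$. By stability, their velocities are uniformly bounded.

While the gap at $m_*$ is open, $\Pi_{0,t}(m_*)=0$. So Lemma~\ref{lem:ram} applies with $\gamma=m_*$, with the same function $a$ and with constants independent of $\eta$. Subtract \eqref{eq:ramlow} from \eqref{eq:ramup} at $m=\alpha$, taking $T/t>1$ close to $1$. We find $h_0>0$, independent of $\eta$, such that
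\[
\Pi_{0,t}(\alpha)\le t(m_1-\alpha)^2
\]
for $t\le h_0$, as long as the gap is open.

Now apply Lemma~\ref{lem:min}(a) on $[\alpha,m_*]$ with $B=t(m_1-m)_+^2$. The function $\A_{0,t}-B$ is convex there, so $\Pi_{0,t}\le0$ on $[m_1,m_*]$. The same argument applies to the right of $m_*$. Thus $\Pi_{0,t}$ has a local maximum at $m_*$.

By \eqref{eq:A}, the jump of $W(t)$ at $m_*$ is therefore at least its initial value, which is nonnegative. The width $d$ of the gap satisfies $\dot d\ge-\|\phi\|_\infty d$, so the gap cannot close before $h_0$. Hence $\Theta_{0,t}(m_*)=0$ for all $t\le h_0$ and all $\eta$.

Finally,
\[
\Theta_{0,t}(m_*)=\int_{-1/2}^{m_*}\Big(X(0)+tW(0)+t^2m-X(t)-\int_0^tg(r,X)\dd r\Big)\dd m .
\]
By stability, this expression converges as $\eta\to0$. So it vanishes for the original trajectory, and $P(m_*)=0$.
\end{proof}

\section{The inelastic particle dynamics}\label{sec:particles}

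In this section, we show that particle approximations lead to admissible solutions. This proves Theorem~\ref{thm:main} for $\kappa\le0$, and it produces noncohesive solutions for $\kappa>0$.

\subsection{Compactness}
An \emph{inelastic system} consists of finitely many ordered particles of total mass one. Their velocities change in perfectly inelastic collisions. Apart from collisions, each velocity has variation at most $C_0(t-s+\delta)$ on every interval $[s,t]$. We identify such a system with a pair of step functions $(X,V)$.

\begin{lemma}\label{lem:compact}
Let $(X_n,V_n)$ be inelastic systems with $\delta_n\to0$, whose positions, velocities and constants $C_0$ are uniformly bounded on bounded time intervals. Suppose that the initial data converge in $L^2$ to a state, and that \eqref{eq:lag} holds in time-integrated form up to $o(1)$. Then a subsequence converges to an admissible solution, which satisfies
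\begin{equation}\label{eq:quant}
V(t,m')-V(t,m)\le\frac{X(t,m')-X(t,m)}h+2C_0h,\qquad\|V(t)\|_{L^2}\le\|V(0)\|_{L^2}+C_0t
\end{equation}
for a.e.\ $m<m'$ and all $0<h\le t$. If $t_n\to t$, then $X_n(t_n)\to X(t)$ in $L^1$. Except for countably many $t$, also $V_n(t_n)\to V(t)$ in $L^1$.

The same conclusion holds for admissible solutions $(X_n,V_n)$ that satisfy \eqref{eq:quant}, under the same boundedness assumptions and convergence of the data.
\end{lemma}

\begin{proof}
For a single system, put $z_i(r)=x_i(r)-(r-t+h)v_i(r)$. The quantity $\max_{i\le j}(z_i-z_j)$ vanishes at $r=t-h$. A collision replaces some consecutive $z_i$ by their mean, which cannot increase this quantity. Apart from collisions, each $z_i$ varies by at most $hC_0(h+\delta)$ up to time $t$. This gives the first bound in \eqref{eq:quant} up to $O(\delta)$. The second holds up to $O(\delta)$ because collisions reduce the kinetic energy.

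Collisions pass momentum to the right. Hence $\int_{-1/2}^mV_n(t)-Ct$ is nonincreasing in $t$, up to $o(1)$. For admissible solutions, this follows from Lemma~\ref{lem:impulse}(i). Helly's theorem now gives the stated convergence of $X_n$, and weak convergence of $V_n$. By (S) the latter convergence is strong, so \eqref{eq:lag} passes to the limit.

At the exceptional positive times, define $V(t)$ as the weak limit from the right. For every $t>0$, it is nonincreasing on atoms by \eqref{eq:quant}. It is also nondecreasing on atoms, being the right derivative of a family of monotone maps. So $(X(t),V(t))$ is a state. Conditions (E1) and (E2) follow from \eqref{eq:quant} by optimizing in $h$.
\end{proof}

\begin{remark}
The lemma does not restrict whether or when clusters break up under bounded forces. It covers limits of sticky particles, as well as limits of the unsticking dynamics of \cite{BGSW,CG}.
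\end{remark}

\subsection{The case $\kappa\le0$}
We use the following results from \cite[Theorems 3.1 and 4.5, and Section 5]{LT26}, and from \cite{LT23} when $\kappa=0$.
\begin{itemize}
\item For each state, \eqref{eq:balance} with $A=A(0,\cdot)$ has a unique entropy solution. Two such solutions satisfy
\[
\|M(t)-\widetilde M(t)\|_{L^1}\le\|M(0)-\widetilde M(0)\|_{L^1}+t|A-\widetilde A|_{\mathrm{Lip}}.
\]
\item For finitely many atoms, this solution is given by the sticky particle dynamics.
\item Entropy solutions are preserved under $L^1$ limits when the fluxes are uniformly Lipschitz and converge uniformly.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\kappa\le0$]
Average the data $(X,V)$ over $n$ equal subintervals of $I$, and run the sticky particle dynamics. The velocities are bounded by $\|V\|_\infty+|\kappa|t$, so Lemma~\ref{lem:compact} applies. The limit is the entropic solution, which is therefore admissible. Call it $S_tU$. The estimate above shows that $S$ is stable.

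The particle dynamics can be restarted at any time $s$. Hence $M_n(s+\cdot)$ is the entropy solution of \eqref{eq:balance} with $A=A_n(s,\cdot)$. For all but countably many $s$, $A_n(s,\cdot)\to A(s,\cdot)$ uniformly, so the same statement holds for the limit. It extends to all $s$ by right-continuity of $A(s,\cdot)$. Thus $S$ is a semigroup.
\end{proof}

\subsection{Existence of noncohesive solutions}

\begin{proposition}\label{prop:exist}
Let $\kappa=1$. Every state has a noncohesive solution that satisfies \eqref{eq:quant} and $\|V(t)\|_\infty\le\|V(0)\|_\infty+t$. The constant $C_0$ depends only on $\|V(0)\|_\infty$, $\phi$ and the time interval.
\end{proposition}

\begin{proof}
Discretize as above, and let $m_i$ be the midpoint of the $i$th subinterval. Let the particles move freely, with perfectly inelastic collisions. At each positive multiple of $1/n$, add to $v_i$ the increment
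\[
\frac1n\Big(2m_i+\frac1n\sum_j\phi(x_i-x_j)(v_j-v_i)\Big).
\]
This breaks up every cluster and preserves the order. For $n\ge\|\phi\|_\infty$, it increases $\max|v_i|$ by at most $1/n$. The increments form Riemann sums of the force, and the argument of Lemma~\ref{lem:compact} gives an admissible limit. Collisions pass momentum only to the right, so $\Pi_{s,t}\ge0$ outside the exceptional times. Right-continuity extends this to all times.
\end{proof}

\section{Propagation of contact}\label{sec:fronts}

In this section, we fix a noncohesive solution with $\kappa=1$ and control the growth of the open set
\[
\Omega_{s,t}=\{m:\Pi_{s,t}(m)>0\}.
\]
Write $\tau=\pa_mX$ and $w=\pa_mW$ in the sense of distributions. Then $\pa_t\tau=w-\pa_m[g(t,X)]\le w$.

The \emph{free flow} from time $s$ is defined by
\[
W^f=W(s)+2(t-s)m,\qquad\pa_tX^f=W^f-g(t,X^f),\qquad X^f(s)=X(s),
\]
where $g$ is the field of the given solution. We put $\tau^f=\pa_mX^f$. On an interval where $\Pi_{s,t}=0$, the solution equals the free flow up to time $t$.

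\subsection{Basic properties}

\begin{lemma}\label{lem:contact}
On $\Omega_{s,t}$, we have $w(t)\le2(t-s)$ and $\tau(t)\le(t-s)^2$.
\end{lemma}

\begin{proof}
The first bound says that $f=A(s,\cdot)-\Pi_{s,t}$ is locally concave on $\Omega_{s,t}$. If it is not, there are a compact interval $J\subset\Omega_{s,t}$ and an affine function $l$ such that $f\ge l$ on $\pa J$ and
\[
-\min_J\Pi_{s,t}\le\min_J(f-l)<0.
\]
Apply Lemma~\ref{lem:min}(a) with $B=A(s,\cdot)-l$. Here $R(r)=f-l+\Pi_{r,t}$ is nonnegative for $r=s$ and on $\pa J$. We get $f\ge l$ on $J$, a contradiction.

For the second bound we may assume $s>0$, by right-continuity. By (E1) and Lemma~\ref{lem:impulse}(ii), $\Pi_{r-h,r}$ vanishes at gaps of $X(r)$ wider than $Ch^2$. So \eqref{eq:flux} and Fubini's theorem give $\int\Pi_{r-h,r}\dd\tau(r)\le Ch^2$.

Take a partition $(t_k)$ of $[s,t]$. On $\Omega_{t_{k-1},t_k}$, the first bound gives $\tau(t)\le\tau(t_k)+(t-s)^2$. Hence
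\[
\int\Pi_{s,t}\dd\big(\tau(t)-(t-s)^2\big)_+\le\sum_k\int\Pi_{t_{k-1},t_k}\dd\tau(t_k)\le C\sum_k(t_k-t_{k-1})^2 .
\]
The right side tends to zero with the mesh.
\end{proof}

The next statement is a version of the nondegeneracy lemma for the obstacle problem; compare \cite{Caf}.

\begin{lemma}\label{lem:nondeg}
Suppose that $c\le\tau(s)\le K$ and $|w(s)|\le K$ in the interior of a compact interval $J$. There is $C=C(K,\phi)$ with the following property. If $h=t-s\le1$, $Ch<c$, and $m_*\in\Omega_{s,t}$ is interior to $J$, then one of the ends $e$ of $J$ satisfies
\[
\Theta_{s,t}(e)\ge\tfrac12(c-Ch)(e-m_*)^2 .
\]
\end{lemma}

\begin{proof}
For $r\in[s,t]$, the function $A(r,\cdot)-(\frac K2+h)m^2$ lies below the concave function $\A_{s,r}-(\frac K2+h)m^2$ on $J$. By Lemma~\ref{lem:contact}, it is locally concave where the two differ. So it is concave. Thus $w(r)\le K+2h$ and $\tau(r)\le C$. By Lemma~\ref{lem:contact} again,
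\[
\pa_m^2\Theta_{s,t}=\tau(s)+hw(s)+h^2-\tau(t)-\int_s^t\pa_m[g(r,X)]\dd r\ge c-Ch
\]
on $\Omega_{s,t}\cap\operatorname{int}J$. Starting at $m_*$, move in a direction in which $\Theta_{s,t}$ does not decrease. It grows at least quadratically. Since it vanishes outside $\Omega_{s,t}$, we reach an end of $J$ without leaving that set.
\end{proof}

We will use two observations.
\begin{enumerate}[label=(F\arabic*)]
\item Suppose that $\tau(s)$ and $w(s)$ are bounded inside $J$. The motion on $J$ is free as long as $\Pi_{s,t}=0$ on $\pa J$ and $\tau^f$ is bounded below by a positive constant. This follows from Lemma~\ref{lem:nondeg} in short time steps.
\item Call $m_0$ \emph{shielded} at time $s$ if, on $[-\frac12,m_0]$, the function $A(s,\cdot)$ lies above its right tangent line $l$ at $m_0$. Suppose in addition that $W(s)$ is nondecreasing on $(m_0,m_1)$. As long as $\Pi_{s,t}(m_1)=0$, the motion on $[m_0,m_1]$ is free and $m_0$ stays shielded. To see this, apply Lemma~\ref{lem:min}(a) on $[-\frac12,m_1]$ with $B=(A(s,\cdot)-l)\mathbf 1_{m<m_0}$.
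\end{enumerate}

\subsection{Comparison with moving fronts}

\begin{proposition}\label{prop:trap}
Let $m_0<m_1<\alpha(t)<\beta(t)\le m_2$ on $[s,T]$, where $\alpha,\beta\in C^1$ and $\dot\alpha<0$. Assume either that $\dot\beta>0$ and $\beta<m_2$, or that $\beta\equiv m_2$. Put $\Z(t)=[m_1,\alpha(t)]\cup[\beta(t),m_2]$, omitting the second interval if $\beta\equiv m_2$. Suppose that:
\begin{enumerate}[label=\emph{(\alph*)}]
\item there is a gap at $m_2$ throughout $[s,T]$, the level $m_0$ is shielded at time $s$, and $W(s)$ is nondecreasing on $(m_0,m_1)$;
\item $X(s)$ and $W(s)$ are $C^1$ near $\Z(s)$, one-sidedly at $m_2$, and $\tau^f(t)>0$ on $\Z(t)$;
\item $B\ge0$ is continuous on $[s,T]\times[m_1,m_2]$, nondecreasing in $t$, and zero on $\Z(t)$, and $\A_{s,t}-B$ is convex on $(\alpha(t),\beta(t))$;
\item at each moving end $\gamma\in\{\alpha,\beta\}$, the derivative $\pa_mB$ extends continuously from inside $(\alpha,\beta)$ and satisfies $|\pa_mB|<\tau^f|\dot\gamma|$.
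\end{enumerate}
Then $\Pi_{s,t}\le B$ on $[m_1,m_2]$ for all $t\in[s,T]$.
\end{proposition}

\begin{proof}
Call $t$ \emph{good} if $\Pi_{s,t}$ vanishes on a neighborhood of $\Z(t)$ in $[-\frac12,m_2]$. The time $s$ is good. If $t$ is good, then so is $t+h$ for small $h$. This follows from Lemma~\ref{lem:nondeg}, because $\Theta_{t,t+h}=O(h)$ and $\Theta_{t,t+h}(m_2)=0$.

Suppose that all $r\in[s,t)$ are good. For such $r$, Lemma~\ref{lem:min}(a) gives $\Pi_{s,r}\le B$, and (F2) gives $\Pi_{s,r}=0$ on $[m_0,m_1]$. So $\Theta_{s,t}$ vanishes on $[m_0,m_1]\cup\Z(t)$. Apply Lemma~\ref{lem:nondeg} from a time just before $t$. It shows that $\Omega_{s,t}$ can accumulate on $\Z(t)$ only at a moving end.

Suppose that it accumulates at $\beta(t)$; the case of $\alpha(t)$ is symmetric. Apply Lemma~\ref{lem:nondeg} from time $t-h$, on the interval with center $\beta(t)$ and left end $\beta(t-h)$. The function $\Theta_{t-h,t}$ vanishes at the right end. Hence
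\[
\tfrac12\big(\tau^f\dot\beta^2-o(1)\big)h^2\le\Theta_{t-h,t}(\beta(t-h))\le\int_{t-h}^tB(r,\beta(t-h))\dd r=\tfrac12\big(|\pa_mB|\dot\beta+o(1)\big)h^2 .
\]
This contradicts (d). So every time is good, and Lemma~\ref{lem:min}(a) gives the result.
\end{proof}

\section{Repulsive regime: an unstable cascade}\label{sec:repulsive}

In this section, we take $\kappa=1$ and complete the proof of Theorem~\ref{thm:main}.

\subsection{The reference configuration}
Let $L$ be a large number of the form $2L-2=2^k$. Put
\[
\nu_*=\frac1{2L},\qquad b=3-\nu_*,\qquad\sigma=4-L^{-2}.
\]
For $j\ge k$, the variables $(t,m,x)$ of \emph{stage} $j$ are related to the original variables $(\bar t,\bar m,\bar x)$ by
\[
\bar t=2^{-j}(t+\sigma),\qquad\bar m=-\tfrac12+2^{-j}(m+L-2),\qquad\bar x=8^{-j}x .
\]
In these variables the Poisson force is $2m$ plus a constant. The constant does not affect $\tau$, $w$ or $\Pi$, so the results of Section~\ref{sec:fronts} apply unchanged. Moreover, $0\le\pa_xg\le2^{-j}\|\phi\|_\infty$.

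\emph{Block} $j$ is the interval $1\le m<L$. These blocks partition $I$, and block $j-1$ lies immediately to the right of block $j$. The variables of stage $j-1$ are
\begin{equation}\label{eq:rescale}
t'=-2+\tfrac12(t+L^{-2}),\qquad m'=1+\tfrac12(m-L),
\end{equation}
and velocities are divided by $4$. The \emph{reference configuration} is given on each block, in its own variables, by
\begin{equation}\label{eq:ref}
\tau=t^2+3m^{-4}+\big(3-b(t+2)\big)\delta_1,\qquad w=2t-b\,\delta_1 .
\end{equation}
Without alignment, these formulas describe a free flow. Each block has a closing gap at its left end.

\subsection{The return map}
We first make a formal computation without alignment. Suppose that the matter just to the left of level $1$ forms an atom at time $t_0$, and that it explodes at that time. Suppose also that its velocity exceeds the reference velocity at the level $1-$ by $\nu$. Put $p=(t_0,\nu)$ and
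\[
d_p(t)=3-b(t+2)-\nu(t-t_0).
\]
Up to a function of time, the subsequent free flow is
\begin{equation}\label{eq:model}
\widehat X_p(t,m)=\begin{cases}t^2-1-d_p(t)+(t-t_0)^2(m-1),&m<1,\\ t^2m-m^{-3},&m>1,\end{cases}\qquad\widehat W_p=\pa_t\widehat X_p .
\end{equation}
When $d_p<0$, we expect an atom $(\alpha,\beta)$ containing level $1$, at a position $y$ given by the equal-area rule
\begin{equation}\label{eq:area}
\widehat X_p(t,\alpha)=\widehat X_p(t,\beta)=y,\qquad\int_\alpha^\beta(\widehat X_p-y)\dd m=0 .
\end{equation}
There is at most one solution, because the integral is strictly decreasing in $y$. Let $v$ be the mean of $\widehat W_p$ over $(\alpha,\beta)$. The impact speeds are $N_-=\widehat W_p(\alpha)-v$ and $N_+=v-\widehat W_p(\beta)$.

For $p_*=(-2,\nu_*)$, the left branch of \eqref{eq:model} is $(t+2)^2m-(t+2)$. For $-1<t<0$, the solution of \eqref{eq:area} is
\begin{equation}\label{eq:base}
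\alpha=\frac1{t+2},\qquad\beta=|t|^{-1/2},\qquad y=v=0,\qquad N_-=1,\qquad N_+=\frac2\beta .
\end{equation}
Indeed, the two parts of the integral are $\pm\frac12(t+1)^2$. The values of $\pa_m\widehat X_{p_*}$ at $\alpha$ and $\beta$ are $\alpha^{-2}$ and $4\beta^{-4}$.

For $p$ near $p_*$, let $t_1(p)$ be the time at which $\beta=L$, and let $\nu_1(p)$ be the value of $N_+$ at that time. In view of \eqref{eq:rescale}, we define
\[
\T(p)=\Big(-2+\tfrac12\big(t_1(p)+L^{-2}\big),\ \tfrac14\nu_1(p)\Big).
\]

\begin{lemma}\label{lem:saddle}
The map $\T$ is smooth near $p_*$, and $\T(p_*)=p_*$. For large $L$, the eigenvalues of $D\T(p_*)$ are real and satisfy $\lambda_1>3$ and $|\lambda_2|<\frac14$.
\end{lemma}

\begin{proof}
By \eqref{eq:base}, $t_1(p_*)=-L^{-2}$ and $\nu_1(p_*)=2/L$, so $p_*$ is a fixed point. Put
\[
D=\widehat X_p(t,1-)-\widehat X_p(t,L)=-(L-1)t^2-1+L^{-3}-d_p(t).
\]
When $\beta=L$, we have $\alpha=1-D/(t-t_0)^2$, and the integral in \eqref{eq:area} equals
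\[
H(t,p)=\frac{D^2}{2(t-t_0)^2}-\frac{(L-1)^2t^2}2-\int_1^L(m^{-3}-L^{-3})\dd m .
\]
Differentiating that integral in $t$ gives $H_t=(L-\alpha)N_+$. Thus $H(t_1,p)=0$ and $\nu_1=K(t_1,p)$, where $K=H_t/(L-\alpha)$.

We evaluate at $(t,p)=(-L^{-2},p_*)$ and let $L\to\infty$. The quantities $D$, $D_t$, $D_p$, $D_{tp}$ are $O(1)$, and $D_{tt}=-2(L-1)$. Hence $H_p$, $H_{tp}$, $\alpha_t$, $\alpha_p$ are $O(1)$, and
\[
H_t=2+O(L^{-1}),\qquad H_\nu=1-L^{-2},\qquad H_{tt}=-L^2+O(L).
\]
The implicit function theorem gives smoothness, together with
\[
\pa_pt_1=O(1),\qquad\pa_\nu t_1=-\tfrac12+O(L^{-1}),\qquad K_t=-L+O(1),\qquad K_p=O(L^{-1}).
\]
Since $\pa_p\nu_1=K_t\,\pa_pt_1+K_p$, we obtain
\[
\operatorname{tr}D\T(p_*)=\frac L8+O(1),\qquad\det D\T(p_*)=\tfrac18\det(\pa_pt_1,K_p)=O(L^{-1}).\qedhere
\]
\end{proof}

We fix such an $L$ from now on. Constants may depend on it.

\subsection{Passage through one stage}
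For $n>k$ and $p$ near $p_*$, we define a state $U_{n,p}$ at the time $t=-\frac32$ of stage $n$. To the right of level $1$, its derivatives $\tau$ and $w$ are those of the reference configuration. At all remaining levels, they are those of \eqref{eq:model}. We normalize $X=W=0$ at the left end of $I$, and put $V=W-(\Phi*\rho)(X)$.

Let $\eps\ge2^{-j}\|\phi\|_\infty$. We say that a solution issuing from one of these states \emph{enters stage $j$ with parameter $p$} if the following hold at the time $t=-\frac32$ of that stage.
\begin{itemize}
\item All levels to the right of $1$ have moved freely so far.
\item On $(-2,1]$, we have $w=\pa_m\widehat W_p$. There $\tau$ consists of a uniformly continuous density and a gap at $1$, each within $100\eps$ of its value for $\widehat X_p$.
\item The level $-2$ is shielded.
\end{itemize}
In particular, every solution issuing from $U_{n,p}$ enters stage $n$ with parameter $p$.

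\begin{proposition}\label{prop:stage}
There are a neighborhood $\mathcal U$ of $p_*$, a number $\eps_0>0$, and a function $\omega$ with $\omega(0+)=\omega(0)=0$, such that the following holds. Let $j>k$ and $2^{-j}\|\phi\|_\infty\le\eps\le\eps_0$. If a noncohesive solution enters stage $j$ with parameter $p\in\mathcal U$, then it enters stage $j-1$ with a parameter $p'$ such that $|p'-\T(p)|\le\omega(\eps)$. Moreover, the levels in $(-2,L)$ move freely for $-\frac32\le t\le-\frac54$.
\end{proposition}

\begin{proof}
We work in the variables of stage $j$, for $-\frac32\le t\le1-L^{-2}$. Along the free flow, $\pa_t\tau^f=\pa_mW^f-(\pa_xg)\tau^f$, and gaps obey the analogous equation. So, up to functions of time, $W^f=\widehat W_p$ on $(-2,L)$, and $X^f=\widehat X_p+O(\eps)$ in $C^1$ on each side of level $1$. For small $\eps_0$, the function $\tau^f$ is positive on block $j$ and on all blocks to its right. The free gaps at $L$ and beyond are bounded below.

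We argue at first only until one of the actual gaps at $L$ or beyond closes. Until then, the blocks to the right move freely by (F1). The steps below show that these gaps stay bounded below, so this restriction is vacuous.

\emph{Step 1: Approach.} While the gap at $1$ is open, (F1) and (F2) show that all levels in $(-2,L)$ move freely. The gap therefore closes at a time $t_c$ near $-1$. There is no atom in $(-2,L)$ at that time, so by \eqref{eq:flux} the impulse there is still zero at $t_c$.

\emph{Step 2: Accretion.} Define $v$ and $N_\pm$ as above, with $W^f$ in place of $\widehat W_p$. For small $\eta>0$, take a solution of
\begin{equation}\label{eq:ode}
\tau^f(t,\alpha)\,\dot\alpha=-(N_-+\eta),\qquad\tau^f(t,\beta)\,\dot\beta=N_++\eta,\qquad(\alpha,\beta)(t_c)=(1-2\eta,1+\eta).
\end{equation}
We claim that if $\eta$, $\eps$ and $|p-p_*|$ are small, then $\beta$ reaches $L$ at a time near $-L^{-2}$, and until then
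\begin{equation}\label{eq:compress}
N_\pm>0,\qquad\frac{N_-}{\sqrt{\tau^f(t,\alpha)}}+\frac{N_+}{\sqrt{\tau^f(t,\beta)}}>\beta-\alpha .
\end{equation}

Near $t_c$, put $\theta=(\beta-1)/(\beta-\alpha)$. Up to errors that are small with $t-t_c$, $\eta$, $\eps$ and $|p-p_*|$, we have
\[
N_-=3\theta,\qquad N_+=3(1-\theta),\qquad(\beta-\alpha)\dot\theta=\tfrac34(1-\theta)^2-3\theta^2 .
\]
Since $\theta(t_c)=\frac13$, the ratio $\theta$ stays in $[\frac14,\frac12]$. Hence \eqref{eq:compress} holds on an initial interval of fixed length.

For later times, put $y_-=X^f(t,\alpha)$ and $y_+=X^f(t,\beta)$. Then $\dot y_\pm=v\pm\eta-g(t,y_\pm)$. It follows that
\begin{equation}\label{eq:almost}
y_+-y_-=O(\eta),\qquad\int_\alpha^\beta(X^f-y_+)\dd m=O(\eta+\eps),
\end{equation}
where the second estimate is obtained by differentiating in time. So $(\alpha,\beta)$ solves \eqref{eq:area} for $p_*$ up to small errors. By compactness and the uniqueness in \eqref{eq:area}, the quantities $\alpha$, $\beta$, $N_\pm$ are uniformly close to \eqref{eq:base} after the initial interval. For \eqref{eq:base}, the sum in \eqref{eq:compress} equals $\alpha+\beta$, which exceeds $\beta-\alpha$ by more than $1$. The claim follows by continuation.

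Define $B=\int_\alpha^m(W^f-v)$ on $[\alpha,\beta]$, and $B=0$ elsewhere. Then $B(t_c,\cdot)\ge0$, and $\A_{t_c,t}-B$ is affine on $(\alpha,\beta)$. On this interval, $\pa_tB$ is a monic quadratic polynomial in $m$, with end values $N_-|\dot\alpha|$ and $N_+\dot\beta$. By \eqref{eq:ode}, \eqref{eq:compress} and \eqref{eq:parabola}, we have $\pa_tB\ge0$.

Proposition~\ref{prop:trap} therefore applies with $(m_0,m_1,m_2)=(-2,-1,L)$. Together with (F2), it shows that the levels in $(-2,\alpha)\cup(\beta,L)$ have moved freely.

Now let $\eta\to0$ along a subsequence for which the curves and their exit times converge. By \eqref{eq:almost}, the limit curves satisfy $y_-=y_+$, so they bound an atom of the solution. At the limiting exit time $t_1$, this atom is $(\alpha_1,L)$, with $\alpha_1$ close to $1/(2-L^{-2})$.

By \eqref{eq:flux}, $\Pi_{t_c,t_1}=0$ on $[-2,\alpha_1]$. Hence $W(t_1)=v(t_1)$ on the atom, and $-2$ is still shielded. Put $\nu_1=N_+(t_1)$. By \eqref{eq:almost}, the pair $(t_1,\nu_1)$ tends to $(t_1(p),\nu_1(p))$ as $\eps\to0$, uniformly in $p$, with equality when $\eps=0$.

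\emph{Step 3: Explosion.} Write $h=t-t_1$, which is at most about $1$. For small $\eta>0$, take $\alpha(t)=\alpha_1-h-\eta$, $\beta\equiv L$, and
\[
B=\begin{cases}2\big(m-\alpha(t)\big)_+,&m\le\alpha_1,\\ 2\eta+h\big(\alpha_1+\sqrt2-m\big)_+^2,&\alpha_1\le m\le L.\end{cases}
\]
The function $\A_{t_1,t}-B$ is convex on $(\alpha(t),\alpha_1)$ and on $(\alpha_1,L)$. Its derivative jumps at $\alpha_1$ by at least $2-N_-(t_1)>0$. Moreover, $\alpha(t)>-1$, and $\tau^f>3$ on $[-1,\alpha(t)]$. So Proposition~\ref{prop:trap} gives $\Pi_{t_1,t}\le B$.

Since $\alpha_1+\sqrt2<2$, letting $\eta\to0$ shows that the levels in $(2,L)$ move freely after $t_1$. On them, $w=2h$ and $\tau=h^2+O(\eps)$. The jump of $W$ at $L$ is its reference value minus $\nu_1$. In particular, the gap at $L$ stays open up to $t=1-L^{-2}$, which is $t'=-\frac32$.

This gives the first two entry conditions for stage $j-1$, with
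\[
p'=\big(-2+\tfrac12(t_1+L^{-2}),\ \tfrac14\nu_1\big).
\]
The constant $100$ is adequate: in the new variables, $\pa_xg\le2\eps$, the elapsed time is at most $\frac52$, and the relevant density and gap are at most $9$.

It remains to show that the level $L-6$, which is $m'=-2$, is shielded. To its left, $A(t,\cdot)$ lies above $\A_{t_1,t}-B$, where $B$ is extended by the barrier in (F2). At $\eta=0$, the two functions agree on $[2,L]$. The derivative of the lower function is nondecreasing, except for one downward jump of size $2$ at $\alpha(t)$. It increases by $2h(L-8)>2$ over $[2,L-6]$. So on the levels up to $L-6$ it is largest at $L-6$, which proves the shielding.
\end{proof}

\subsection{Instability and nonuniqueness}
Let $U_*$ be the reference configuration at the original time $\bar t=0$, normalized like $U_{n,p}$. The starting time of $U_{n,p}$ is $\bar t_n=O(2^{-n})$. In the original variables, the measures $\tau$ and $w$ of $U_{n,p}$ converge in total variation to those of $U_*$, uniformly in $p$. Hence
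\begin{equation}\label{eq:conv}
\sup_{p\in\mathcal U}\big(\|X_{n,p}-X_*\|_{L^\infty}+\|V_{n,p}-V_*\|_{L^\infty}\big)\to0\qquad\text{as }n\to\infty .
\end{equation}

The entry parameter of a stage can be read from the densities alone. Indeed, by the last assertion of Proposition~\ref{prop:stage} and \eqref{eq:model}, it is a continuous affine function of
\begin{equation}\label{eq:read}
\int_{-3/2}^{-5/4}W\dd t=X(-\tfrac54)-X(-\tfrac32)+\int_{-3/2}^{-5/4}g(t,X)\dd t\ \in L^1(-2,L).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\kappa>0$]
Suppose that $S$ is a stable semigroup. By Theorem~\ref{thm:noncohesive}, Proposition~\ref{prop:stage} applies to its trajectories.

Choose affine coordinates $(\xi_1,\xi_2)$, centered at $p_*$, in which $D\T(p_*)=\operatorname{diag}(\lambda_1,\lambda_2)$. For small $\delta$, the square $Q=[-\delta,\delta]^2$ lies in $\mathcal U$. By Lemma~\ref{lem:saddle}, $\T$ maps $Q$ into $\{|\xi_2|\le\delta/2\}$, and it maps the sides $\xi_1=\pm\delta$ into $\{\pm\xi_1\ge2\delta\}$. Fix $j_0\ge k$ so large that $\eps=2^{-j_0}\|\phi\|_\infty\le\eps_0$, and that the error $\omega(\eps)$ is less than $\delta/2$ in these coordinates.

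Fix $n>j_0$, and let $p$ range over the segment $Q\cap\{\xi_2=0\}$. We claim that for each $j=n,\dots,j_0$ there is a closed subsegment with the following property. The trajectories issuing from $U_{n,p}$ enter stage $j$, and their parameters trace a path in $Q$ that joins the sides $\xi_1=\pm\delta$.

This is clear for $j=n$. Suppose it holds for some $j>j_0$. By Proposition~\ref{prop:stage}, the trajectories enter stage $j-1$. By stability and \eqref{eq:read}, the new parameter is continuous in $p$. The new path lies in $\{|\xi_2|<\delta\}$, and its ends lie beyond opposite sides of $Q$. A subpath therefore has the required property, and the claim follows.

We obtain $p_n^+$ and $p_n^-$ whose trajectories enter stage $j_0$ with $\xi_1=\delta$ and $\xi_1=-\delta$, respectively. By \eqref{eq:conv} and stability, the densities of both sequences converge to that of $S_tU_*$. The time shifts $\bar t_n\to0$ do not matter, since the velocities are uniformly bounded. By \eqref{eq:read}, the two sequences of entry parameters have the same limit. This is a contradiction.
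\end{proof}

\begin{theorem}\label{thm:nonunique}
Let $\kappa>0$. Every state has a global noncohesive solution, and some state has more than one. If $\phi\equiv0$, there is a state with bounded density and Lipschitz velocity that has uncountably many noncohesive solutions.
\end{theorem}

\begin{proof}
Existence is Proposition~\ref{prop:exist}. Suppose that the solution is always unique. A time shift of a noncohesive solution is noncohesive; here (E2) follows from Lemma~\ref{lem:impulse}(i) and (S). So these solutions form a semigroup. By Lemma~\ref{lem:compact} and uniqueness, the semigroup is stable. This contradicts Theorem~\ref{thm:main}.

Now let $\phi\equiv0$, so that $p'=\T(p)$ in Proposition~\ref{prop:stage}. For each $p$ on a small piece of the unstable manifold of $p_*$, there are $p_j\in\mathcal U$, $j\ge k$, with $p_k=p$ and $\T(p_{j+1})=p_j$. The solutions that Proposition~\ref{prop:exist} provides for the data $U_{n,p_n}$ all enter stage $k$ with parameter $p$. By Lemma~\ref{lem:compact}, a subsequence converges to a noncohesive solution issuing from $U_*$. By \eqref{eq:read}, different values of $p$ give different solutions.

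The velocity of $U_{n,p_n}$ has positive variation $O(4^{-n})$. So for $t<h\le1$ we may run the argument of Lemma~\ref{lem:compact} from the initial time, with an additional error $O(4^{-n})$. In the limit, the first bound in \eqref{eq:quant} holds for all $h\le1$. Thus (E1) holds uniformly down to $\bar t=0$.

Finally, extend each solution to $-1\le\bar t\le0$ by the free flow \eqref{eq:ref}. There $w\le0$, so the extensions are admissible and noncohesive. At $\bar t=-1$, block $j$ has, in the original variables,
\[
\tau\ge(1+2^{-j}\sigma)^2,\qquad w=-2(1+2^{-j}\sigma).
\]
Its gap has width at least $b4^{-j}$, and the velocity jumps across it by $-b4^{-j}$. So the common state at $\bar t=-1$ has density at most $1$ and a $2$-Lipschitz velocity.
\end{proof}

We close with two comments. First, Theorem~\ref{thm:main} shows that the dependence of the flux in \eqref{eq:balance} on the initial data is not a defect of that particular construction. Any stable selection for the repulsive system must carry information beyond $(\rho,u)$. Second, the datum in Theorem~\ref{thm:nonunique} has infinitely many vacuum intervals. We do not know whether noncohesive solutions are unique for analytic data, or for generic data.

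\end{document}
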